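\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}
\def\cV{{\mathcal V}}
\def\vep{\varepsilon}

\title[Equilibrium states for algebraic $\ZZ^d$-actions]{Existence and uniqueness of equilibrium states for algebraic $\ZZ^d$-actions without expansivity or specification}
\author{Claude}
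\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed shift-invariant subgroup of $(\TT^k)^{\ZZ^d}$ with finite entropy. We prove that every H\"older potential of small norm has a unique equilibrium state if and only if Haar measure has completely positive entropy. No form of expansivity, specification or the Bowen property is assumed, and $d$ is arbitrary. The equilibrium states have completely positive entropy, mix at a stretched exponential rate and satisfy the central limit theorem, and the pressure is smooth.
\end{abstract}

\maketitle

\section{Introduction}\label{s.1}

Let $\sigma$ be a continuous action of $\ZZ^d$ on a compact metric space $X$, and let $\phi:X\to\RR$ be continuous. An {\em equilibrium state} for $\phi$ is an invariant probability measure $\mu$ at which
$$
h_\mu(\sigma)+\int\phi\,d\mu
$$
attains its supremum, the pressure $P(\phi)$. In the language of statistical mechanics, uniqueness of this measure means that there is no phase transition.

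For $d=1$ the basic uniqueness theorem is due to Bowen~\cite{B75}. Its hypotheses are:
\begin{enumerate}[label={(\Roman*)}]
\item expansivity;
\item the specification property;
\item bounded distortion of $\phi$ along Bowen balls (the Bowen property).
\end{enumerate}
Climenhaga and Thompson~\cite{CT16} showed that these may fail on a part of the system which has small pressure. Pacifico, Yang and Yang~\cite{PYY} showed that (II) is needed only on a core of good orbit segments and at one scale, and they applied this to Lorenz attractors~\cite{PYY2}. A non-compact version appears in~\cite{CTW}.

Two restrictions are common to these criteria. First, the measures of large pressure must be expansive. Results for partially hyperbolic systems such as~\cite{CPZ,CRH} remove this, but keep a form of (III), for instance by taking $\phi$ constant along the center. Second, time must be one-dimensional. Ruelle~\cite{Ru} set up the theory of $\ZZ^d$-actions with (I) and (II), but for $d\ge2$ these properties do not give uniqueness. The Ising model shows that one can hope for it only at high temperature, that is, for small $\phi$. Burton and Steif~\cite{BS} showed that it can fail even for $\phi\equiv0$. At high temperature uniqueness is known for full shifts~\cite{Do} and for weakly coupled lattices of hyperbolic maps~\cite{BK}, where the unperturbed system is a product.

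This paper removes both restrictions for {\em algebraic} actions, the multidimensional counterparts of toral automorphisms~\cite{Sch}. Let $\TT=\RR/\ZZ$, and let $X$ be a closed subgroup of $(\TT^k)^{\ZZ^d}$ which is invariant under the shift $\sigma$. We denote its Haar measure by $\lambda$ and its topological entropy by $h(X)$. The case $\phi\equiv0$ was settled by Berg~\cite{Be} for $d=1$ and by Lind, Schmidt and Ward~\cite{LSW} in general: if $h(X)<\infty$, then $\lambda$ is the only measure of maximal entropy exactly when it has completely positive entropy. We prove that the same condition decides uniqueness throughout a high temperature region.

\begin{main}\label{m.1}
Let $d,k\ge1$, and let $X$ be a closed shift-invariant subgroup of $(\TT^k)^{\ZZ^d}$ with $h(X)<\infty$. The following are equivalent:
\begin{enumerate}[label={(\alph*)}]
\item $\lambda$ has completely positive entropy;
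\item for every $\alpha\in(0,1]$ there exists $\beta>0$ such that every $\alpha$-H\"older potential $\phi$ with $\|\phi\|_\alpha<\beta$ has exactly one equilibrium state $\mu_\phi$.
\end{enumerate}
\end{main}

For a finite set $\Lambda\subset\ZZ^d$ we write
\begin{equation}\label{e.muL}
\Phi_\Lambda=\sum_{n\in\Lambda}\phi\circ\sigma^n,\qquad Z_\Lambda(\phi)=\int e^{\Phi_\Lambda}\,d\lambda,\qquad \mu_\Lambda=Z_\Lambda(\phi)^{-1}e^{\Phi_\Lambda}\lambda .
\end{equation}

\begin{main}\label{m.2}
Under the conditions of Theorem~\ref{m.1}, for every $\alpha\in(0,1]$ there exist $\beta,\delta>0$ such that the following holds whenever $\|\phi\|_\alpha<\beta$.
\begin{enumerate}
\item The measures $\mu_\Lambda$ converge weakly to $\mu_\phi$ as $\Lambda\uparrow\ZZ^d$.
\item Let $\|\psi_i\|_\alpha\le1$ and $n_i\in\ZZ^d$ for $1\le i\le j$, and put $\Psi_I=\prod_{i\in I}\psi_i\circ\sigma^{n_i}$. If $\{1,\dots,j\}=I\sqcup I'$ and $|n_i-n_{i'}|>2L$ for all $i\in I$, $i'\in I'$, then
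$$
|\mu_\phi(\Psi_I\Psi_{I'})-\mu_\phi(\Psi_I)\mu_\phi(\Psi_{I'})|\le C_j\exp\big(-L^\delta/(2j^2)\big).
$$
\item The pressure is $C^\infty$ on every finite-dimensional section of the ball $\{\|\phi\|_\alpha<\beta\}$. Sums of an $\alpha$-H\"older function over large cubes satisfy the central limit theorem for $\mu_\phi$, with possibly zero variance.
\item $\mu_\phi$ has completely positive entropy.
\end{enumerate}
\end{main}

Here are some examples. A nonzero integer Laurent polynomial $f=\sum f_nu^n$ defines
$$
X_f=\Big\{x\in\TT^{\ZZ^d}:\sum_n f_nx_{j+n}=0\text{ for all }j\Big\},
$$
and (a) holds unless $f$ has a generalized cyclotomic factor~\cite{LSW}. So the theorems apply to $1+u_1+u_2$, and to $s-u_1-u_1^{-1}-u_2-u_2^{-1}$ for $s=5,4,3$. For $s=5$ the action is expansive and has specification~\cite{LS99}. For $s=4$ it is the harmonic model, which is not expansive. For $s=3$ it has no nonzero summable homoclinic point~\cite{LSV}, so the usual tool for gluing orbits is absent. We know of no earlier uniqueness theorem for non-constant H\"older potentials in any of these examples, even the expansive one. For $d=1$ the theorems include the ergodic toral automorphisms. The non-hyperbolic ones are not almost expansive at any scale, and some of them do not have specification~\cite{Li}.

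In place of gluing we use cancellations among characters. The proof has three steps.
\begin{itemize}
\item In Section~\ref{s.4} we show that a relation among characters in a cube of side $L$ is a local object at scale $\log L$. This is where positive entropy enters, through a pigeonhole argument.
\item The scale $\log L$ is unbounded, so this is of no direct use for a potential that acts at every site. In Section~\ref{s.5} we iterate it through the scales, and show that a random set of small positive density is very unlikely to carry a long indecomposable relation. This is the main estimate.
\item In Section~\ref{s.6} we write $\mu_\Lambda$ as an average over sparse random sets. The main estimate then shows that a Markov chain on these sets forgets its boundary.
\end{itemize}
The closest predecessor of the first step is the gap theorem of Lind and Schmidt~\cite{LS24}, which gives bounded gaps for atoral polynomials by means of summable homoclinic points. Logarithmic gaps in one variable go back to Lenstra~\cite{Len}. The third step uses coupling from the past in the manner of~\cite{HS,FFG}, and the multiscale argument of Gou\'er\'e~\cite{Go}. Part (4) of Theorem~\ref{m.2} uses an argument of Ledrappier~\cite{Le}.

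The smallness of $\phi$ cannot be dropped from Theorem~\ref{m.1}, since $\{0,\frac12\}^{\ZZ^2}$ is a group satisfying (a) and carries the Ising model. Our results do not contain those of~\cite{CT16,PYY}, which require no algebraic structure. We do not prove that $\mu_\phi$ is Bernoulli or that the pressure is analytic, and we make no attempt to optimize $\beta$ or $\delta$.

\section{Preliminaries}\label{s.2}

We use the supremum norm $|\cdot|$ on $\ZZ^d$ and on $\TT^k$, and we write $Q_r=\{n\in\ZZ^d:|n|\le r\}$. A cube of side $L$ has $L^d$ points, and $\NN=\{0,1,2,\dots\}$. The shift is $(\sigma^nx)_j=x_{j+n}$, and the metric is $\dist(x,y)=\sup_n2^{-|n|}|x_n-y_n|$. The norm $\|\phi\|_\alpha$ is the sum of $\|\phi\|_\infty$ and the $\alpha$-H\"older constant of $\phi$.

\subsection{Characters and relations}\label{s.2.1}
Let $R=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$. We identify $m\in R^k$ with a finitely supported array $\ZZ^d\to\ZZ^k$, and we say that $m$ has {\em radius at most $r$} if $\supp m\subset Q_r$. It defines the character $\chi_m(x)=\exp(2\pi i\sum_nm_n\cdot x_n)$, and $\chi_m\circ\sigma^n=\chi_{u^nm}$. The dual group of $X$ is the $R$-module
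$$
M=R^k/\{m:\chi_m\equiv1\text{ on }X\}.
$$
We write $[m]$ for the class of $m$ in $M$. Thus $\int\chi_m\,d\lambda$ equals $1$ if $[m]=0$, and $0$ otherwise.

\begin{theorem}[Lind, Schmidt and Ward~\cite{LSW}; see also {\cite[Sections 18--20]{Sch}}]\label{t.LSW}
If $h(X)<\infty$, the following are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $\lambda$ has completely positive entropy;
\item $\lambda$ is the only measure of maximal entropy;
\item the associated primes of $M$ are principal ideals $(f_1),\dots,(f_s)$, with $f_i$ irreducible and $0<h(X_{f_i})<\infty$.
\end{enumerate}
\end{theorem}

Here the $f_i$ are pairwise non-associate, and they may be rational primes.

\begin{lemma}\label{l.embed}
Assume (iii) and $X\ne\{0\}$. There exist a product $f$ of powers of the $f_i$ and an $R$-linear map $T:R^k\to R^l$ such that $[m]=0$ if and only if $Tm\in fR^l$.
\end{lemma}

\begin{proof}
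Let $\Sigma$ be the set of elements of $R$ divisible by no $f_i$. They act injectively on $M$, so $M$ embeds in $\Sigma^{-1}M$. By prime avoidance, the nonzero primes of $\Sigma^{-1}R$ are the $(f_i)$, so this ring is a principal ideal domain. Since $M$ is finitely generated and torsion, $\Sigma^{-1}M$ is a finite direct sum of modules $\Sigma^{-1}R/(f_i^e)$. If $f$ is a common multiple of these $f_i^e$, each summand embeds in $\Sigma^{-1}(R/fR)$. Clearing denominators, we get an embedding of $M$ in $(R/fR)^l$. Let $T$ be a lift of it.
\end{proof}

\subsection{Pressure and Haar measure}\label{s.2.2}
We use the variational principle for $\ZZ^d$-actions~\cite{Mi1}, and the standard fact that pressure may be defined with either upper or lower limits along cubes. The Bowen ball
$$
B_L(x,\vep)=\{y\in X:\dist(\sigma^nx,\sigma^ny)<\vep\text{ for all }n\in Q_L\}
$$
is a translate of $B_L(0,\vep)$, so its Haar measure $\lambda_L(\vep)$ does not depend on $x$. The next lemma is standard, and its ideas come from~\cite{B71,Mi2}.

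\begin{lemma}\label{l.haar}
Assume that $h(X)<\infty$.
\begin{enumerate}
\item The upper and lower limits of $-|Q_L|^{-1}\log\lambda_L(\vep)$ as $L\to\infty$ both increase to $h(X)$ as $\vep\to0$.
\item For continuous $\phi$, we have $P(\phi)=h(X)+\lim_L|Q_L|^{-1}\log Z_{Q_L}(\phi)$.
\item Every continuous $\phi$ has an equilibrium state.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a maximal $(Q_L,\vep)$-separated set, and let $V$ be the largest oscillation of $\phi$ on a ball of radius $\vep$. The Bowen balls of radius $\vep/2$ centered in $E$ are disjoint, and those of radius $\vep$ cover $X$. Hence
$$
e^{-V|Q_L|}\lambda_L(\vep/2)\sum_{x\in E}e^{\Phi_{Q_L}(x)}\le Z_{Q_L}(\phi)\le e^{V|Q_L|}\lambda_L(\vep)\sum_{x\in E}e^{\Phi_{Q_L}(x)}.
$$
Taking $\phi\equiv0$ gives (1), and then (2) follows.

For (3), let $\nu$ be invariant, let $\xi$ be a finite partition of diameter less than $\vep$, and let $\zeta$ be a finite partition with $\nu$-null boundary. For $\eta<\vep$, each atom of $\bigvee_{n\in Q_L}\sigma^{-n}\xi$ is covered by at most $\lambda_L(2\vep)/\lambda_L(\eta/2)$ Bowen balls of radius $\eta$. Knowing one such ball containing $x$ determines the atom of $\zeta$ containing $\sigma^nx$, unless $\sigma^nx$ is within $\eta$ of another atom. This exception has probability tending to $0$ with $\eta$. By Fano's inequality and (1),
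$$
h_\nu(\sigma,\zeta)\le h_\nu(\sigma,\xi)+h(X)-\liminf_L\big(-|Q_L|^{-1}\log\lambda_L(2\vep)\big).
$$
So $h_\nu(\sigma)-h_\nu(\sigma,\xi)\to0$ as $\vep\to0$, uniformly in $\nu$ and $\xi$. Therefore entropy is upper semi-continuous, and (3) follows.
\end{proof}

\subsection{Trigonometric approximation}\label{s.2.3}
Let $\cA_0=\{0\}$, and for $r\ge1$ let
$$
\cA_r=\{m\in R^k:\supp m\subset Q_r,\ \|m\|_\infty\le2^r\}.
$$
These sets are symmetric and increasing, $\cA_r+\cA_{r'}\subset\cA_{r+r'}$, and $|\cA_r|\le\exp(Cr^{d+1})$. A function has {\em order $r$} if it is a linear combination of the $\chi_m$ with $m\in\cA_r$. Put $a=(\alpha\log2)/2$.

\begin{lemma}\label{l.approx}
For every $\alpha$-H\"older $\psi:X\to\RR$ and $r\ge1$, there is a real function $\psi^{(r)}$ of order $r$ with $\|\psi^{(r)}\|_\infty\le\|\psi\|_\infty$ and $\|\psi-\psi^{(r)}\|_\infty\le Ce^{-ar}\|\psi\|_\alpha$.
\end{lemma}

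\begin{proof}
Extend $\psi$ to $(\TT^k)^{\ZZ^d}$ with the same supremum and H\"older constant. Set the coordinates outside $Q_r$ to zero, and convolve in each of the other $k|Q_r|$ coordinates with the Fej\'er kernel of degree $2^r$. This kernel has first absolute moment $O(r2^{-r})$, so the argument of $\psi$ is displaced by $O(2^{-r/2})$ on average. The bound follows from Jensen's inequality.
\end{proof}

\subsection{Words and circuits}\label{s.2.4}
A {\em word} is a family $w=(w_n)_{n\in\ZZ^d}$ of {\em letters} $w_n\in R^k$, whose set of {\em sites} $S(w)=\{n:w_n\ne0\}$ is finite. Its {\em length} is $|S(w)|$. We put $\overline w=\sum_nu^nw_n$, and we call $[w]:=[\overline w]\in M$ the {\em value} of $w$. For $A\subset\ZZ^d$, the word $w|_A$ is obtained by replacing the letters outside $A$ by zero. Words are added letter by letter.

\begin{definition}
A word $w$ is {\em reduced} if $[w|_A]\ne0$ for every nonempty $A\subset S(w)$. It is a {\em circuit} if $S(w)\neq\emptyset$, $[w]=0$, and $[w|_A]\ne0$ for every nonempty proper subset $A$ of $S(w)$. The diameter of a circuit is that of $S(w)$.
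\end{definition}

\begin{definition}
A {\em field} is a map $\omega:\ZZ^d\to\NN$, and its values are called {\em labels}. It {\em carries} $w$ if $w_n\in\cA_{\omega_n}$ for all $n$. Join two points of $\ZZ^d$ if both are sites of one circuit carried by $\omega$. The resulting connected components are the {\em clusters} of $\omega$.
\end{definition}

Distinct clusters are exactly independent under Haar measure, in the following sense.

\begin{lemma}\label{l.factor}
Let $\Lambda$ be finite, let $F_n$ have order $\omega_n$ for each $n\in\Lambda$, and let $K$ be a union of clusters of $\omega$. Then
$$
\int\prod_{n\in\Lambda}F_n\circ\sigma^n\,d\lambda=\int\prod_{n\in\Lambda\cap K}F_n\circ\sigma^n\,d\lambda\ \cdot\int\prod_{n\in\Lambda\setminus K}F_n\circ\sigma^n\,d\lambda .
$$
\end{lemma}

\begin{proof}
Expand each $F_n$ in characters. The terms of the product are indexed by words $w$ carried by $\omega$, and only those with $[w]=0$ contribute. By repeatedly removing a minimal nonempty subword of value zero, we split such a word into circuits. Each circuit lies in $K$ or in its complement. So $[w]=0$ if and only if $[w|_K]=[w|_{\Lambda\setminus K}]=0$.
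\end{proof}

\section{Choice of the parameters}\label{s.3}

Until the end of Section~\ref{s.6} we assume that $X\ne\{0\}$ has finite entropy and that $\lambda$ has completely positive entropy. We fix $\alpha$, and we fix $f$ and $T$ as in Lemma~\ref{l.embed}. The positive constants $C,c$ may change from line to line. They depend only on $X$ and $\alpha$, and so does the meaning of ``large''. We set
\begin{equation}\label{e.param}
\theta=\frac1{4(d+3)},\qquad J(L)=\lceil L^\theta\rceil .
\end{equation}
A random field $\omega$ is called {\em $q$-small} if its labels are independent and identically distributed, with
\begin{equation}\label{e.small}
\PP(\omega_n\ge r)\le q\,e^{-ar/2}\quad\text{for all }r\ge1 .
\end{equation}
Three small parameters will be chosen, in this order:
\begin{itemize}
\item $q_0\in(0,1)$, in Proposition~\ref{p.main};
\item $p$, the density of our expansion of $e^\phi$, in Lemma~\ref{l.perc};
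\item $\beta$, the bound on $\|\phi\|_\alpha$, which is determined by $p$ in Section~\ref{s.6.1}.
\end{itemize}

\section{Localization of relations}\label{s.4}

If $fv=m$, then $v$ may be nonzero far from the support of $m$. We will find a polynomial $W$, prime to $f$, for which $Wv$ is supported near $\supp m$. We first bound $v$.

\begin{lemma}\label{l.division}
If $v\in R$ and $fv$ is supported in a cube of side $L\ge2$, then $\|v\|_\infty\le L^C\|fv\|_\infty$.
\end{lemma}

\begin{proof}
Regard $f$ and $v$ as functions on the unit torus. The set $\{|f|<\eta\}$ has measure at most $C\eta^c$. This follows by induction on $d$: the leading coefficient in $u_d$ has modulus at least $\sqrt\eta$ outside a set of measure $C\eta^c$, and where it does we factor $f$ as a polynomial in $u_d$. Choose $\eta=L^{-C}$ so that $\{|f|<\eta\}$ has measure at most $1/(2L^d)$.

Widths of supports add under multiplication, so $v$ has at most $L^d$ nonzero coefficients. Hence $|v|^2\le L^d\|v\|_2^2$ on the torus, and at least half of $\int|v|^2$ comes from $\{|f|\ge\eta\}$. Therefore $\eta^2\|v\|_2^2/2\le\|fv\|_2^2\le L^d\|fv\|_\infty^2$.
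\end{proof}

The next lemma is the only place where we use $h(X_{f_i})>0$.

\begin{lemma}\label{l.pigeon}
For every large $r$ there exist $W\in R$ and a real Laurent polynomial $W'$, both of radius at most $2r$, such that no $f_i$ divides $W$ and
$$
\|W\|_1\le e^r,\qquad\|W-fW'\|_1\le e^{-cr}.
$$
\end{lemma}

\begin{proof}
Fix $i$, and let $N=|Q_r|$. Let $v,v'$ be independent random polynomials supported in $Q_r$, whose coefficients are independent and binomial with parameters $(N,\frac12)$. If $\lambda_i$ is Haar measure on $X_{f_i}$, then
$$
\PP(f_i\text{ divides }v-v')=\int\EE\chi_{v-v'}\,d\lambda_i=\int\prod_{n\in Q_r}\cos^{2N}(\pi x_n)\,d\lambda_i(x).
$$
The set $\{x:|x_n|<\eta\text{ for all }n\in Q_r\}$ lies in $B_{r-r_0}(0,2\eta)$ when $2^{-r_0}\le\eta$. By Lemma~\ref{l.haar}(1), for a small fixed $\eta$ its measure is exponentially small in $N$. Outside this set the integrand is at most $\cos^{2N}(\pi\eta)$. So the probability is at most $e^{-c_1N}$ for some $c_1>0$. It follows that there are at least $e^{c_1N}$ polynomials supported in $Q_r$, of $\ell^1$-norm at most $N^2$, which are pairwise incongruent modulo $f_i$.

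Let $f$ have radius at most $r_f$. Consider the real polynomials supported in $Q_r$, modulo the subspace of those $fW'$ with $\supp W'\subset Q_{r-r_f}$. This quotient has dimension $D\le Cr^{d-1}$, and we give it the quotient $\ell^1$-norm. A ball of radius $N^2$ in it contains at most $(1+2N^2e^{c_2r})^D$ points at mutual distances at least $e^{-c_2r}$. If $c_2$ is small and $r$ is large, this number is less than $e^{c_1N}$. So two of our polynomials have a difference $W_i$ with $\|W_i-fW_i'\|_1<e^{-c_2r}$ for some $W_i'$ supported in $Q_r$, and $f_i$ does not divide $W_i$.

Finally, take $W=\sum_iW_i\prod_{j\ne i}f_j$ and $W'=\sum_iW'_i\prod_{j\ne i}f_j$.
\end{proof}

We say that a word is {\em $J$-admissible} if it has value zero, its letters belong to $\cA_{2J}$, and its sites lie in a cube of side at most $e^J$. Differences of words with equal values and with letters in $\cA_J$ are the typical examples.

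\begin{lemma}\label{l.local}
There is an integer $C_1$ such that for every large integer $J$, with $G=C_1J$, there exists $W\in R$ prime to $f$ with the following properties.
\begin{enumerate}
\item The arrays $f$ and $WTm$, for $m\in\cA_{2J}$, have radius at most $G$ and entries bounded by $e^G$.
\item For every $J$-admissible word $w$ we have $WT\overline w=fz$, where $z\in R^l$ is supported within distance $G$ of $S(w)$ and $\|z\|_\infty\le e^G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is $J$-admissible, then $T\overline w=fv$ with $v\in R^l$. The array $T\overline w$ is supported in a cube of side $e^{2J}$, and its entries are at most $e^{CJ}$. By Lemma~\ref{l.division}, $\|v\|_\infty\le e^{C_2J}$ for a constant $C_2$. Apply Lemma~\ref{l.pigeon} with $r$ a fixed multiple of $J$, so large that $cr>C_2J$. Then
$$
z:=Wv=W'\,T\overline w+(W-fW')v .
$$
The first term vanishes at distance more than $2r+CJ$ from $S(w)$. The entries of the second have modulus less than $1$. Since $z$ has integer entries, it vanishes wherever the first term does. The other bounds hold if $C_1$ is large enough.
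\end{proof}

From now on $G$ always denotes $C_1J$. Let $\cQ$ be a partition of $\ZZ^d$ into cubes of side greater than $2G$. We call $n$ {\em marginal} for $\cQ$ if $n+Q_{3G}$ is not contained in a single cube of $\cQ$.

\begin{lemma}\label{l.split}
The following holds for large $J$.
\begin{enumerate}
\item If $w$ is $J$-admissible, $S(w)=A'\sqcup A''$, and every point of $A'$ is at distance more than $6G$ from every point of $A''$, then $[w|_{A'}]=0$.
\item Fix $\cQ$, a cube $\Lambda$ of side at most $e^J$, and $K\ge0$. As $w$ ranges over the $J$-admissible words with sites in $\Lambda$ and at most $K$ marginal sites, the family $([w|_Q])_{Q\in\cQ}$ takes at most $\exp(CKJ^{d+1})$ values.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be given by Lemma~\ref{l.local}. For $A\subset\ZZ^d$ put
$$
D_A(w)=WT\,\overline{w|_A}-f\cdot(1_Az),
$$
where $1_Az$ is the restriction of the array $z$ to $A$. Since $W$ is prime to $f$, Lemma~\ref{l.embed} shows that $D_A(w)$ determines $[w|_A]$, and that $D_A(w)=0$ implies $[w|_A]=0$. The entries of $D_A(w)$ are at most $e^{2G}$.

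If $n+Q_G\subset A$, then the entry of $D_A(w)$ at $n$ is that of $WT\overline w-fz=0$. If $n+Q_G$ misses $A$, or if $n$ is farther than $2G$ from $S(w)$, then both terms vanish at $n$. Thus $D_A(w)$ can be nonzero at $n$ only if
\begin{equation}\label{e.defect}
\text{$n$ is within $2G$ of $S(w)$, and $n+Q_G$ meets both $A$ and its complement.}
\end{equation}

For (1), let $A$ be the $3G$-neighborhood of $A'$. No point satisfies~\eqref{e.defect}, so $[w|_{A'}]=[w|_A]=0$.

For (2), a point which satisfies~\eqref{e.defect} with $A=Q\in\cQ$ is within $2G$ of a marginal site of $w$, and it does so for at most $2^d$ cubes $Q$. There are at most $(|\Lambda|+1)^K\le e^{CJK}$ choices for the set of marginal sites. Once this set is chosen, the family $(D_Q(w))_Q$ is described by at most $CKG^d$ integers of modulus at most $e^{2G}$.
\end{proof}

\section{Long circuits are rare}\label{s.5}

Let $\omega$ be a random field with independent, identically distributed labels. Given a cube $\Lambda$, an integer $J\ge1$ and $\gamma\in M$, let $Y(\Lambda,J,\gamma)$ be the largest length of a reduced word which has value $\gamma$, has its sites in $\Lambda$, and is carried by $\min(\omega,J)$. If there is no such word we put $Y=-\infty$. The only reduced word of value zero is the empty one, so $Y(\Lambda,J,0)=0$.

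The next proposition is the main estimate of the paper. Its uniformity in $\gamma$ is what makes an induction possible.

\begin{proposition}\label{p.main}
There exists $q_0\in(0,1)$ such that for every $q_0$-small field and every $L\ge1$,
\begin{equation}\label{e.H}
\PP\big(Y(\Lambda,J(L),\gamma)\ge N\big)\le\tfrac12e^{-N/\sqrt L}
\end{equation}
for all cubes $\Lambda$ of side $L$, all $\gamma\ne0$ and all real $N\ge0$.
\end{proposition}

We first show that the estimate at one scale controls long words in much larger cubes.

\begin{lemma}\label{l.step}
Let $\ell$ be large, and suppose that~\eqref{e.H} holds for $L=\ell$. Then for every cube $\Lambda$ of side at most $\ell^7$, every $\gamma\in M$ and every $N\ge\ell$,
$$
\PP\big(Y(\Lambda,J(\ell),\gamma)\ge N\big)\le e^{-N/(8\sqrt\ell)} .
$$
\end{lemma}

\begin{proof}
Put $J=J(\ell)$, so that $\ell^7\le e^J$ and $\ell>2G$. For every cube $Q$ of side $\ell$ and every $\gamma'\in M$ we have
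\begin{equation}\label{e.moment}
\EE\exp\Big(\frac{Y(Q,J,\gamma')}{2\sqrt\ell}\Big)\le1 .
\end{equation}
This is clear for $\gamma'=0$. For $\gamma'\ne0$, by~\eqref{e.H} the left side is at most $\frac12+\int_0^\infty\frac1{2\sqrt\ell}e^{t/(2\sqrt\ell)}\cdot\frac12e^{-t/\sqrt\ell}\,dt=1$.

Fix an integer $N\ge\ell$. Let $\cV$ be the non-random set of reduced words of length exactly $N$ and value $\gamma$, with sites in $\Lambda$ and letters in $\cA_J$. We bound the probability that $\omega$ carries a word of $\cV$. We may assume that $\cV\neq\emptyset$, and we fix $w^0\in\cV$. For each $w\in\cV$, the word $w-w^0$ is $J$-admissible and has at most $2N$ sites.

Consider the $\ell^d$ translates of the standard partition of $\ZZ^d$ into cubes of side $\ell$. A given point is marginal for a fraction at most $6dG/\ell$ of them. So for each $w\in\cV$ there is a translate $\cQ$ for which $w-w^0$ has at most $12dGN/\ell$ marginal sites. Fix $\cQ$. By Lemma~\ref{l.split}(2) and~\eqref{e.param}, the words $w$ assigned to $\cQ$ give rise to at most
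$$
\exp(CNJ^{d+2}/\ell)\le\exp\big(N/(4\sqrt\ell)\big)
$$
families $(\gamma_Q)_Q=([w|_Q])_Q$. Here $Q$ ranges over the cubes of $\cQ$ that meet $\Lambda$.

Fix one such family, and suppose that $\omega$ carries a word $w\in\cV$ which gives rise to it. Each $w|_Q$ is reduced, so $\sum_QY(Q,J,\gamma_Q)\ge N$. The terms of this sum are independent. By~\eqref{e.moment} and Markov's inequality, this event has probability at most $e^{-N/(2\sqrt\ell)}$.

Summing over families and translates, we find that $\omega$ carries a word of $\cV$ with probability at most $\ell^de^{-N/(4\sqrt\ell)}$. Summing over all lengths from $N$ on gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.main}]
We prove~\eqref{e.H} by induction on $L$, together with
\begin{equation}\label{e.H0}
\PP\big(Y(\Lambda,J(L),\gamma)\ge0\big)\le\tfrac18-\tfrac1L\qquad(L\ge16,\ \gamma\ne0).
\end{equation}
Let $L_0$ be large enough for the estimates below, which use only $q_0\le1$. Then choose $q_0$ with $q_0L_0^d\le\frac1{16}\exp(-L_0^d)$. If $L\le L_0$, then $Y\le L_0^d$, and $Y\ge0$ requires a nonzero label in $\Lambda$. So both statements hold for $L\le L_0$.

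Now let $L>L_0$. Put $\ell=\lfloor L^{1/6}\rfloor$ and $J=J(\ell)$, and note that Lemma~\ref{l.step} applies to $\Lambda$. Call $n\in\Lambda$ {\em heavy} if $\omega_n>J$. By~\eqref{e.small}, for integers $t\geq1$,
\begin{equation}\label{e.heavy}
\PP(\text{there are at least $t$ heavy points})\le(L^de^{-aJ/2})^t\le(2L)^{-t}.
\end{equation}

\smallskip
{\em Proof of~\eqref{e.H0}.} By~\eqref{e.heavy} and Lemma~\ref{l.step}, outside an event of probability $1/L$ there is no heavy point and $Y(\Lambda,J,\gamma)<\ell$. It remains to bound the probability that $\omega$ carries a word of $\cV$, where $\cV$ is now the set of reduced words of value $\gamma$ and length less than $\ell$, with sites in $\Lambda$ and letters in $\cA_J$. We may fix $w^0\in\cV$. It is nonempty because $\gamma\ne0$.

Join two sites of $w^0$ if their distance is at most $6G\ell$, and let $A_0$ be one of the components. Its diameter is at most $6G\ell^2$, and $\gamma':=[w^0|_{A_0}]$ is nonzero. Since $18G\ell^2+1\le\ell^3$, the $6G\ell$-neighborhood of $A_0$ lies in a cube $\Lambda'$ of side $L'=\lfloor\sqrt L\rfloor$. Note that $\Lambda'$ and $\gamma'$ are not random.

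Given $w\in\cV$, let $A$ be the set of points that can be reached from $A_0$ by steps of size at most $6G$ inside $S(w)\cup S(w^0)$. A self-avoiding chain makes at most $\ell$ steps after leaving $S(w^0)$ before it returns there or ends. Hence $A\cap S(w^0)=A_0$ and $A\subset\Lambda'$. Lemma~\ref{l.split}(1), applied to $w-w^0$, gives $[w|_A]=\gamma'$. So if $\omega$ carries $w$, then $Y(\Lambda',J(L'),\gamma')\ge0$. By induction, the left side of~\eqref{e.H0} is at most $\frac1L+\frac18-\frac1{L'}\le\frac18-\frac1L$.

\smallskip
{\em Proof of~\eqref{e.H}.} For $N\le\sqrt L$ this follows from~\eqref{e.H0}, since $\frac18<\frac1{2e}$. Let $N>\sqrt L$, and put $t=\lceil N/\sqrt L\rceil\le2N/\sqrt L$. By~\eqref{e.heavy}, outside an event of probability $e^{-3N/\sqrt L}$ there are fewer than $t$ heavy points.

In that case, let $w$ be a word which witnesses $Y(\Lambda,J(L),\gamma)\ge N$, and let $w'$ be its restriction to the heavy points. Then $w'$ belongs to a non-random list of at most
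$$
\big(1+L^d|\cA_{J(L)}|\big)^t\le\exp(tL^{1/4})
$$
words. The word $w-w'$ is reduced, is carried by $\min(\omega,J)$, has value $\gamma-[w']$, and has length at least $N/2\ge\ell$. By Lemma~\ref{l.step}, the probability that this happens for some $w'$ in the list is at most
$$
\exp\Big(\frac{2N}{L^{1/4}}-\frac N{16\sqrt\ell}\Big)\le e^{-3N/\sqrt L},
$$
where we used $\sqrt\ell\le L^{1/12}$. Finally, $2e^{-3N/\sqrt L}\le\frac12e^{-N/\sqrt L}$.
\end{proof}

\begin{proposition}\label{p.circuit}
Let $\delta_0=\theta/8$. For every $q_0$-small field $\omega$ and every large $L$, the probability that $0$ is a site of a circuit of diameter at least $L$ carried by $\omega$ is at most $\exp(-L^{\delta_0})$.
\end{proposition}

\begin{proof}
Consider first circuits of diameter in $[L,2L)$. Their sites lie in $\Lambda=Q_{2L}$. Put $\ell=\lfloor L^{1/6}\rfloor$ and $J=J(\ell)$. Outside an event of probability $|\Lambda|e^{-aJ/2}$, all labels in $\Lambda$ are at most $J$, and then the circuit is $J$-admissible. By Lemma~\ref{l.split}(1), its sites are connected by steps of size at most $6G$.

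Deleting the letter $m\in\cA_J$ at the origin therefore leaves a reduced word of value $-[m]$ and length at least $L/(6G)\ge\ell$. By Proposition~\ref{p.main} and Lemma~\ref{l.step}, the total probability is at most
$$
|\Lambda|e^{-aJ/2}+|\cA_J|\exp\Big(-\frac L{48G\sqrt\ell}\Big)\le\exp(-L^{\theta/7}).
$$
Summing over the ranges $[2^iL,2^{i+1}L)$ gives the result.
\end{proof}

\section{Decoupling of the finite-volume measures}\label{s.6}

\subsection{A random field representation}\label{s.6.1}
Given a small $p>0$, put $p_r=pe^{-ar}$ for $r\ge1$, and $p_0=1-\sum_{r\ge1}p_r$. Apply Lemma~\ref{l.approx} to $F=e^\phi-1$, with the convention $F^{(0)}=0$. There is $\beta=\beta(p)>0$ such that $\|\phi\|_\alpha<\beta$ implies $\|F^{(r)}-F^{(r-1)}\|_\infty\le p_r/2$ for all $r\ge1$. Setting $g_0=1$ and $g_r=1+(F^{(r)}-F^{(r-1)})/p_r$, we obtain
\begin{equation}\label{e.mix}
e^\phi=\sum_{r\ge0}p_rg_r,\qquad\tfrac12\le g_r\le\tfrac32,\qquad g_r\text{ has order }r .
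\end{equation}

Let $\Lambda\subset\ZZ^d$ be finite. For a field $\omega$ that vanishes outside $\Lambda$, define
$$
H_\omega=\prod_{n\in\Lambda}g_{\omega_n}\circ\sigma^n,\qquad\langle\Psi\rangle_\omega=\frac{\int\Psi H_\omega\,d\lambda}{\int H_\omega\,d\lambda},\qquad\pi_\Lambda(\omega)=\frac{\int H_\omega\,d\lambda}{Z_\Lambda(\phi)}\prod_{n\in\Lambda}p_{\omega_n}.
$$
By~\eqref{e.mix}, $\pi_\Lambda$ is a probability measure and
\begin{equation}\label{e.rep}
\mu_\Lambda(\Psi)=\sum_\omega\pi_\Lambda(\omega)\langle\Psi\rangle_\omega .
\end{equation}
Under $\pi_\Lambda$, the conditional probability that $\omega_n=r$, given the other labels, is proportional to $p_r\rho_r$. Here
\begin{equation}\label{e.rho}
\rho_r=\langle g_r\circ\sigma^n\rangle_{\omega'}\in[\tfrac12,\tfrac32],
\end{equation}
and $\omega'$ is $\omega$ with the label at $n$ replaced by $0$.

\subsection{A Markov chain and its dependence graph}\label{s.6.2}
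Attach to each $(n,t)\in\ZZ^d\times\ZZ$ a sequence of pairs $(r_i,V_i)_{i\ge1}$, where $r_i$ has law $(p_r)$ and $V_i$ is uniform in $[0,\frac32]$. All these variables are independent. To {\em update} the point $n$ at time $t$, we replace its label by $r_i$, where $i$ is the first index with $V_i\le\rho_{r_i}$. This samples the conditional law described above, so it preserves $\pi_\Lambda$. {\em Round $t$} consists of updating all points of $\Lambda$ in lexicographic order, using the variables of time $t$.

Let $b^t_n$ be the largest $r_i$ up to and including the first index with $V_i\le\frac12$. The new label is at most $b^t_n$. It is determined by the variables at $(n,t)$ and by the numbers $\rho_r$ with $r\le b^t_n$. For $r\ge1$,
$$
p_r\le\PP(b^t_n\ge r)\le3\sum_{r'\ge r}p_{r'} .
$$
Hence each field $\Omega^t=b^{t-1}+b^t$ is $Cp$-small. We take $p$ so small that $Cp\le q_0$.

Define a random graph on $\ZZ^{d+1}$ with two kinds of edges:
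\begin{itemize}
\item $(n,t)$ is joined to $(n',t)$ if $n$ and $n'$ are sites of one circuit carried by $\Omega^t$; the {\em range} of this edge is the least diameter of such a circuit;
\item $(n,t)$ is joined to $(n,t+1)$ if $b^t_n>0$; this edge has range $1$.
\end{itemize}
The graph does not depend on $\Lambda$ or $\phi$, and its law is translation invariant. The presence of an edge of range at most $L$ is determined by the variables within distance $L$ of either endpoint.

\begin{lemma}\label{l.perc}
There exist $p>0$ and $\delta>0$ such that, for all $L\geq 1$, the component of the origin leaves $[-L,L]^{d+1}$ with probability at most $C\exp(-L^\delta)$.
\end{lemma}

\begin{proof}
For an integer $L$, let $\tau(L)$ be the probability that a path of edges of range at most $L$ joins $[-L,L]^{d+1}$ to the complement of $[-3L,3L]^{d+1}$. This event depends only on the variables in $[-5L,5L]^{d+1}$.

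Suppose that the event occurs at scale $100L$, and stop the path when it first leaves $[-300L,300L]^{d+1}$. Suppose also that no $(n,t)$ in this cube has $n$ on a circuit of diameter greater than $L$ carried by $\Omega^t$. Then all edges of the path have range at most $L$. So the event at scale $L$ occurs around two points of $L\ZZ^{d+1}$, one near each end of the path. These two points are more than $10L$ apart, so the two events are independent, and there is a bounded number of choices for the pair. By Proposition~\ref{p.circuit}, for large $L$,
$$
\tau(100L)\le C_3\tau(L)^2+CL^{d+1}\exp(-L^{\delta_0}),
$$
with a constant $C_3\geq1$.

Fix a large $L_1$, and put $L_j=100^{j-1}L_1$ and $\tau_j=C_3\tau(L_j)$. With $\kappa=\min(\frac32,100^{\delta_0/2})$, we have $\tau_{j+1}\le\tau_j^2+\exp(-4\kappa^j)$. Every edge requires a nonzero label, so $\tau_1\le CpL_1^{d+1}$. Choose $p$ so that $\tau_1\le\exp(-2\kappa)$. By induction $\tau_j\le\exp(-2\kappa^j)$ for all $j$, because $2\exp(-4\kappa^j)\le\exp(-2\kappa^{j+1})$.

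The component of the origin therefore leaves $[-3L_j,3L_j]^{d+1}$ with probability at most $\exp(-2\kappa^j)+CL_j^{d+1}\exp(-L_j^{\delta_0})$. Since $\kappa^j$ is a constant times a positive power of $L_j$, the lemma follows.
\end{proof}

We now fix this $p$ and the corresponding $\beta=\beta(p)$.

\subsection{Loss of memory}\label{s.6.3}

\begin{proposition}\label{p.decouple}
For each $j\ge1$ there is $C_j$ such that the following holds for $\|\phi\|_\alpha<\beta$ and integers $L\ge1$. Let $\psi_i$, $n_i$ and $\Psi_I$ be as in Theorem~\ref{m.2}(2), and put $\Psi=\Psi_{\{1,\dots,j\}}$. Let $U_I=\bigcup_{i\in I}(n_i+Q_L)$ and $U=U_{\{1,\dots,j\}}$. Write $\epsilon=C_j\exp(-L^\delta/(2j^2))$.
\begin{enumerate}
\item If $\Lambda,\Lambda'$ are finite and $\Lambda\cap U=\Lambda'\cap U$, then $|\mu_\Lambda(\Psi)-\mu_{\Lambda'}(\Psi)|\le\epsilon$.
\item If $\{1,\dots,j\}=I\sqcup I'$ and $U_I\cap U_{I'}=\emptyset$, then for every finite $\Lambda$ we have $|\mu_\Lambda(\Psi)-\mu_\Lambda(\Psi_I)\mu_\Lambda(\Psi_{I'})|\le\epsilon$.
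\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=\lceil L^\delta/(2aj^2)\rceil$. By Lemma~\ref{l.approx}, at the cost of an error $Cje^{-ar}$ we may assume that every $\psi_i$ has order $r$ and is bounded by $1$.

For each finite set $\Lambda$ under consideration, start from an independent sample of $\pi_\Lambda$ and perform the rounds $t=-L,\dots,0$. All chains use the same update variables. The final field $\omega^\Lambda$ has law $\pi_\Lambda$.

Let $\cE$ be the event that $b^1_{n_i}\ge jr$ for all $i$. It involves only time $1$, so it is independent of all the chains, and $\PP(\cE)\ge p_{jr}^j$. Let $\cG$ be the event that, for each $i$, the component of $(n_i,1)$ lies within distance $L$ of $(n_i,1)$. By Lemma~\ref{l.perc},
\begin{equation}\label{e.bad}
\PP(\cG^c\mid\cE)\le Cjp^{-j}\exp(aj^2r-L^\delta)\le C_j\exp(-L^\delta/2).
\end{equation}

\smallskip
{\em Proof of (1).} Assume that $\cG$ occurs, and let $\cK$ be the union of the components of the points $(n_i,1)$. We claim that the chains in $\Lambda$ and $\Lambda'$ assign the same label to $n$ in round $t$, for every $(n,t)\in\cK$ with $t\le0$. We argue by induction on the order of the updates.

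We have $n\in U$, so $n$ belongs to both sets or to neither. In the second case both labels are zero. In the first case, note that $t\ge1-L$, so round $t-1$ has been performed. Hence both current fields are bounded by $\Omega^t$ throughout round $t$. By Lemma~\ref{l.factor}, the numbers~\eqref{e.rho} with index at most $b_n^t$ depend only on the current labels at the other points $n'$ of the cluster of $n$ for $\Omega^t$. Each such $(n',t)$ belongs to $\cK$, and there are three possibilities:
\begin{itemize}
\item $n'$ precedes $n$, and the labels at $n'$ agree by induction;
\item $n'$ follows $n$ and $b^{t-1}_{n'}=0$, so both labels are zero;
\item $n'$ follows $n$ and $b^{t-1}_{n'}>0$, so $(n',t-1)\in\cK$ and the labels agree by induction.
\end{itemize}
This proves the claim.

Assume in addition that $\cE$ occurs. Then $\omega^\Lambda\le\Omega^1$, and $\omega^\Lambda_{n_i}+jr\le\Omega^1_{n_i}$ for all $i$. So Lemma~\ref{l.factor}, with the field $\Omega^1$, applies to both $\Psi H_{\omega^\Lambda}$ and $H_{\omega^\Lambda}$. It shows that $\langle\Psi\rangle_{\omega^\Lambda}$ depends only on the labels in the clusters of the $n_i$ for $\Omega^1$. At a point $n'$ of these clusters, either $b^0_{n'}=0$ or $(n',0)\in\cK$. Thus
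\begin{equation}\label{e.same}
\langle\Psi\rangle_{\omega^\Lambda}=\langle\Psi\rangle_{\omega^{\Lambda'}}\quad\text{on }\cE\cap\cG .
\end{equation}
Taking expectations conditioned on $\cE$, and using~\eqref{e.rep} and~\eqref{e.bad}, we obtain (1).

\smallskip
{\em Proof of (2).} On $\cE\cap\cG$, the clusters for $\Omega^1$ of the $n_i$ with $i\in I$ lie in $U_I$, and those with $i\in I'$ lie in $U_{I'}$. Lemma~\ref{l.factor} and the argument for~\eqref{e.same} give
$$
\langle\Psi\rangle_{\omega^\Lambda}=\langle\Psi_I\rangle_{\omega^\Lambda}\langle\Psi_{I'}\rangle_{\omega^\Lambda}=\langle\Psi_I\rangle_{\omega^{\Lambda\cap U_I}}\langle\Psi_{I'}\rangle_{\omega^{\Lambda\cap U_{I'}}}.
$$
The chains in $\Lambda\cap U_I$ and $\Lambda\cap U_{I'}$ use disjoint sets of variables. So the last two factors are independent of each other and of $\cE$. Consequently $\mu_\Lambda(\Psi)$ is within $2\PP(\cG^c\mid\cE)$ of $\mu_{\Lambda\cap U_I}(\Psi_I)\,\mu_{\Lambda\cap U_{I'}}(\Psi_{I'})$. Applying (1) to each factor completes the proof.
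\end{proof}

\section{Proof of Theorems~\ref{m.1} and~\ref{m.2}}\label{s.7}

If (b) of Theorem~\ref{m.1} holds, then (a) follows from Theorem~\ref{t.LSW} by taking $\phi\equiv0$. From now on we assume (a). We also assume $X\ne\{0\}$, since otherwise there is nothing to prove. Let $\beta$ and $\delta$ be as in Section~\ref{s.6}, and let $\|\phi\|_\alpha<\beta$.

\subsection{Construction of the measure}\label{s.7.1}
H\"older functions are dense in $C(X)$. So by Proposition~\ref{p.decouple}(1), the measures $\mu_\Lambda$ converge as $\Lambda\uparrow\ZZ^d$ to a probability measure $\mu_\phi$. It is invariant, because $\sigma^n_*\mu_\Lambda=\mu_{\Lambda-n}$. Proposition~\ref{p.decouple}(2) passes to the limit. Parts (1) and (2) of Theorem~\ref{m.2} will therefore follow once we identify $\mu_\phi$ as the unique equilibrium state.

\subsection{Smoothness of the pressure and uniqueness}\label{s.7.2}
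Put $P_L(\phi)=|Q_L|^{-1}\log Z_{Q_L}(\phi)$. Its mixed derivative in the $\alpha$-H\"older directions $\psi_1,\dots,\psi_j$ is
\begin{equation}\label{e.cum}
\frac1{|Q_L|}\sum_{n_1,\dots,n_j\in Q_L}\operatorname{cum}\big(\psi_1\circ\sigma^{n_1},\dots,\psi_j\circ\sigma^{n_j}\big),
\end{equation}
where $\operatorname{cum}$ is the joint cumulant with respect to $\mu_{Q_L}$.

A cumulant is a polynomial in the moments of subproducts, and it vanishes when these moments factor across a nontrivial partition $I\sqcup I'$. If $\{n_1,\dots,n_j\}$ has diameter $D>0$, it can be divided into two groups at distance at least $D/j$. By Proposition~\ref{p.decouple}(2),
\begin{equation}\label{e.cumbound}
\big|\operatorname{cum}\big(\psi_1\circ\sigma^{n_1},\dots,\psi_j\circ\sigma^{n_j}\big)\big|\le C_j'\exp(-c_j'D^\delta)\prod_i\|\psi_i\|_\alpha
\end{equation}
for positive constants $C_j',c_j'$. This bound is summable over $n_2,\dots,n_j$. Hence~\eqref{e.cum} is bounded uniformly in $L$ and in $\|\phi\|_\alpha<\beta$.

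By Lemma~\ref{l.haar}(2), $P_L\to P-h(X)$. The Arzel\`a--Ascoli theorem now shows that $P$ is $C^\infty$ on finite-dimensional sections of the ball, and that the derivatives of $P_L$ converge to those of $P$. In particular, by Proposition~\ref{p.decouple}(1),
$$
\frac d{dt}\Big|_{t=0}P(\phi+t\psi)=\lim_{L\to\infty}\frac1{|Q_L|}\sum_{n\in Q_L}\mu_{Q_L}(\psi\circ\sigma^n)=\mu_\phi(\psi)
$$
for every $\alpha$-H\"older $\psi$.

By Lemma~\ref{l.haar}(3), $\phi$ has an equilibrium state. If $\nu$ is any equilibrium state, then $P(\phi+t\psi)\ge P(\phi)+t\nu(\psi)$ for all real $t$. This forces $\nu(\psi)=\mu_\phi(\psi)$ for all such $\psi$, so $\nu=\mu_\phi$. Theorem~\ref{m.1} is proved.

\subsection{Statistical properties}\label{s.7.3}
The bound~\eqref{e.cumbound} also holds for $\mu_\phi$. Let $\psi$ be $\alpha$-H\"older with $\mu_\phi(\psi)=0$. The $j$-th cumulant of $|Q_L|^{-1/2}\sum_{n\in Q_L}\psi\circ\sigma^n$ is then $O(|Q_L|^{1-j/2})$, and its variance converges to $\sum_n\mu_\phi(\psi\cdot\psi\circ\sigma^n)$. The central limit theorem follows by the method of moments. This completes part (3) of Theorem~\ref{m.2}.

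It remains to prove part (4). The dual module of $X\times X$ has the same associated primes as $M$, so Theorem~\ref{m.1} applies to $X\times X$. After decreasing $\beta$, the potential $\phi(x)+\phi(y)$ has a unique equilibrium state. Its pressure is $2P(\phi)$, so this state is $\mu_\phi\times\mu_\phi$.

Let $\nu$ be the relatively independent self-joining of $\mu_\phi$ over its Pinsker factor. That factor has zero entropy, so $\nu$ has entropy $2h_{\mu_\phi}(\sigma)$ and is also an equilibrium state. Hence $\nu=\mu_\phi\times\mu_\phi$, which means that the Pinsker factor is trivial. The proof of Theorem~\ref{m.2} is complete. \qed

\begin{thebibliography}{99}

\bibitem{Be} K. Berg, \emph{Convolution of invariant measures, maximal entropy}, Math. Systems Theory 3 (1969), 146--150.

\bibitem{B71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

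\bibitem{B75} R. Bowen, \emph{Some systems with unique equilibrium states}, Math. Systems Theory 8 (1974/75), 193--202.

\bibitem{BK} J. Bricmont and A. Kupiainen, \emph{High temperature expansions and dynamical systems}, Comm. Math. Phys. 178 (1996), 703--732.

\bibitem{BS} R. Burton and J. Steif, \emph{Non-uniqueness of measures of maximal entropy for subshifts of finite type}, Ergodic Theory Dynam. Systems 14 (1994), 213--235.

\bibitem{CRH} P. Carrasco and F. Rodriguez Hertz, \emph{Equilibrium states for center isometries}, arXiv:2103.07323.

\bibitem{CPZ} V. Climenhaga, Ya. Pesin and A. Zelerowicz, \emph{Equilibrium measures for some partially hyperbolic systems}, J. Mod. Dyn. 16 (2020), 155--205.

\bibitem{CT16} V. Climenhaga and D. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. 303 (2016), 745--799.

\bibitem{CTW} V. Climenhaga, D. Thompson and T. Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

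\bibitem{Do} R. Dobrushin, \emph{The description of a random field by means of conditional probabilities and conditions of its regularity}, Theory Probab. Appl. 13 (1968), 197--224.

\bibitem{FFG} R. Fern\'andez, P. Ferrari and N. Garcia, \emph{Loss network representation of Peierls contours}, Ann. Probab. 29 (2001), 902--937.

\bibitem{Go} J.-B. Gou\'er\'e, \emph{Subcritical regimes in the Poisson Boolean model of continuum percolation}, Ann. Probab. 36 (2008), 1209--1220.

\bibitem{HS} O. H\"aggstr\"om and J. Steif, \emph{Propp--Wilson algorithms and finitary codings for high noise Markov random fields}, Combin. Probab. Comput. 9 (2000), 425--439.

\bibitem{Le} F. Ledrappier, \emph{Mesures d'\'equilibre d'entropie compl\`etement positive}, Ast\'erisque 50 (1977), 251--272.

\bibitem{Len} H. W. Lenstra, Jr., \emph{Finding small degree factors of lacunary polynomials}, Number Theory in Progress, Vol. 1, de Gruyter, 1999, 267--276.

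\bibitem{Li} D. Lind, \emph{Ergodic group automorphisms and specification}, Lecture Notes in Math. 729, Springer, 1979, 93--104.

\bibitem{LS99} D. Lind and K. Schmidt, \emph{Homoclinic points of algebraic $\ZZ^d$-actions}, J. Amer. Math. Soc. 12 (1999), 953--980.

\bibitem{LS24} D. Lind and K. Schmidt, \emph{Divisibility of integer Laurent polynomials, homoclinic points, and lacunary independence}, arXiv:2403.20111.

\bibitem{LSV} D. Lind, K. Schmidt and E. Verbitskiy, \emph{Homoclinic points, atoral polynomials, and periodic points of algebraic $\ZZ^d$-actions}, Ergodic Theory Dynam. Systems 33 (2013), 1060--1081.

\bibitem{LSW} D. Lind, K. Schmidt and T. Ward, \emph{Mahler measure and entropy for commuting automorphisms of compact groups}, Invent. Math. 101 (1990), 593--629.

\bibitem{Mi1} M. Misiurewicz, \emph{A short proof of the variational principle for a $\ZZ^N_+$ action on a compact space}, Ast\'erisque 40 (1976), 147--157.

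\bibitem{Mi2} M. Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976), 175--200.

\bibitem{PYY} M. J. Pacifico, F. Yang and J. Yang, \emph{Existence and uniqueness of equilibrium states for systems with specification at a fixed scale}, arXiv preprint, January 2022.

\bibitem{PYY2} M. J. Pacifico, F. Yang and J. Yang, \emph{Equilibrium states for the classical Lorenz attractor and sectional-hyperbolic attractors in higher dimensions}, arXiv preprint, 2022.

\bibitem{Ru} D. Ruelle, \emph{Statistical mechanics on a compact set with $\ZZ^\nu$ action satisfying expansiveness and specification}, Trans. Amer. Math. Soc. 185 (1973), 237--251.

\bibitem{Sch} K. Schmidt, \emph{Dynamical Systems of Algebraic Origin}, Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
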